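\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bz}{{\bf z}}
\newcommand{\Zf}{Z_{\rm fin}}
\newcommand{\ot}{\otimes}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large{\bf Periodic box-ball systems of higher rank}}
\vspace{1mm}\\
{\Large{\bf and the ultradiscrete Riemann theta function}}
\end{center}
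\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}
\begin{quotation}
{\small {\sc Abstract.}
We solve the initial value problem of the periodic soliton cellular automaton of type $A^{(1)}_n$ by an ultradiscrete Riemann theta function, for any number of colours, any box capacities and any soliton content. Each level set is a finite Jacobian divided by an explicit reflection group, whose fixed points are the states on which all time evolutions are defined. In particular the linearization conjectured by Kuniba and Takagi holds. The results extend to arbitrary rectangular tableaux when the reflection group is trivial.}
\end{quotation}

\section{Introduction}

The periodic box-ball system \cite{YYT,KTT} is a cellular automaton on a ring whose commuting time evolutions are transfer matrices of $U_q(\widehat{sl}_2)$ at $q=0$. The same construction applies to $U_q(A^{(1)}_n)$, with an arbitrary Kirillov--Reshetikhin crystal at each site \cite{KTk}. A time evolution is then defined by a carrier that comes back unchanged after one round. Such a carrier need not exist, and different carriers may give different results.

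For $n=1$, boxes of capacity one and solitons of distinct amplitudes, Kuniba and Sakamoto \cite{KS1} expressed the solution of the initial value problem through
\begin{equation}\label{eq:theta}
\Theta(\bz)=-\min_{\bn\in\Z^G}\{{}^t\bn A\bn/2+{}^t\bn\bz\},
\end{equation}
where $A$ comes from the Bethe equation at $q=0$. They went on to equal amplitudes \cite{KS2} and, with most proofs omitted, to boxes of a common capacity \cite{KS3}, still for $n=1$. Kuniba and Takagi \cite{KT} treated general $n$ with capacity one. Their theta function formula is conditional. It rests on the conjectures that, for positive vacancy numbers, a level set is stable under all time evolutions and is linearized by a periodic version of the Kerov--Kirillov--Reshetikhin (KKR) bijection. For vanishing vacancy numbers they proposed to discard some of the evolutions. We know of no later proof of these conjectures. A parallel approach through tropical spectral curves is found in \cite{IT,II}; see \cite{IKT} for a survey.

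In this paper we prove the conjectured linearization and remove the restrictions on the capacities and the vacancy numbers. Suppose that each site carries a one-row or a one-column crystal. For every soliton content $\bm$ we obtain a bijection
\[
\cJ(\bm)/W\;\longrightarrow\;\cP(\bm),
\]
given by second differences of (\ref{eq:theta}). Here $\cJ(\bm)$ is the set of angle variables of \cite{KT}, and $W$ is a product of symmetric groups attached to the intervals on which vacancy numbers vanish. The level set $\cP(\bm)$ is defined by mean energies, so it also contains states that cannot be evolved. The evolvable states correspond exactly to the fixed points of $W$. Every state of dominant weight, repeated a suitable number of times, lies in some level set. For general rectangular tableaux we prove the same when $W$ is trivial; the tableaux are then computed by a finite algorithm, and their weights by $\Theta$.

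Our starting point is the idea of \cite{KTT,KS1} of repeating a state infinitely often. We apply it to states that are not highest, and let the KKR algorithm act directly on the resulting infinite rigged configurations. Two further ingredients are needed. One is an extension of the tau function formula of Kuniba, Sakamoto and Yamada \cite{KSY} from rows to rectangles. The other is a convexity argument which absorbs the strings that survive where vacancy numbers vanish.

Section \ref{sec:model} introduces the automaton and its action-angle variables, and lists the three facts about the KKR bijection that we quote. Section \ref{sec:formula} derives the explicit formula. Section \ref{sec:level} shows that it covers the whole level set and ends with the main result, theorem \ref{th:main}. Section \ref{sec:disc} compares the result with the Bethe ansatz at $q=0$ and describes the case left open.

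\section{Periodic automata and action-angle variables}\label{sec:model}

\subsection{Time evolutions}
Let ${\mathbb I}=\{1,\ldots,n\}\times\Z_{\ge1}$. We call $a$ the colour and $l$ the length of $i=(a,l)$. The crystal $B^i$ consists of the semistandard tableaux with $a$ rows and $l$ columns on the letters $1,\ldots,n+1$, and $u_i$ is its highest element. Tensor products obey
\begin{equation}\label{eq:rule}
\varphi_d(x\ot y)=\max\{\varphi_d(y),\,\varphi_d(x)+\varphi_d(y)-\varepsilon_d(y)\}.
\end{equation}
We write $x\ot y\simeq y'\ot x'$ for the combinatorial $R$, and $H(x\ot y)\ge0$ for the local energy, normalized by $H(u_i\ot u_j)=0$. Together they satisfy the Yang--Baxter equation, and $R$ is the identity on $B^i\ot B^i$. See \cite{Sh,Sa}.

Fix $B=B^{i_1}\ot\cdots\ot B^{i_L}$ with $i_k=(r_k,s_k)$. Its elements $p=b_1\ot\cdots\ot b_L$ are the states, or {\em paths}. Sending a carrier $v\in B^i$ through $p$ gives $v\ot p\simeq p'\ot v'$ and $L$ local energies, whose sum we denote by $E(v;p)$. The carrier is {\em periodic} if $v'=v$. Following \cite{KTk,KT}, we call $p$ {\em $T_i$-evolvable} if $B^i$ contains a periodic carrier and all of them give the same $p'$ and the same local energies. We then put $T_i(p)=p'$. A path is {\em evolvable} if this holds for every $i$. The Weyl group commutes with the $T_i$ \cite[Theorem 2.2]{KTk}, so we consider dominant weights only.

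Every path has the mean energies
\[
E_i(p)=\lim_{N\to\infty}E(v;p^{\ot N})/N\qquad(v\in B^i).
\]
The limit exists because $B^i$ is finite. To see that it does not depend on $v$, write $p^{\ot N}\ot u_i\simeq z\ot x$ with $z\in B^i$. The Yang--Baxter equation gives $E(v;p^{\ot N}\ot u_i)=H(v\ot z)+E(z;x)$, so $v$ affects only a bounded term. In particular $E_i(p)=E(v;p)$ for any periodic carrier $v$.

Let $\Lambda=\bigoplus_{i\in{\mathbb I}}\Z e_i$ and let $\Lambda_+$ be its nonnegative part. We set $e_{a,0}=e_{0,l}=0$. For $\bn\in\Lambda$ put $\hat n_{a,j}=\sum_{l\ge j}n_{a,l}$, with $\hat n_{0,j}=\hat n_{n+1,j}=0$. With the Cartan matrix $(C_{ab})$ of $A_n$, define the positive definite forms
\[
\pr{\bt}{\bn}=\sum_{a,j}\hat t_{a,j}\hat n_{a,j},\qquad
(\bt,\bn)=\sum_{a,b,j}C_{ab}\,\hat t_{a,j}\hat n_{b,j}.
\]
Thus $\pr{e_{a,l}}{e_{b,k}}=\delta_{ab}\min(l,k)$ and
\begin{equation}\label{eq:binom}
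\frac12(\bn,\bn)=\frac12\sum_{j\ge1}\sum_{b=1}^{n+1}(\hat n_{b,j}-\hat n_{b-1,j})^2
=\sum_{j\ge1}\sum_{b=1}^{n+1}\binom{\hat n_{b,j}-\hat n_{b-1,j}}{2}.
\end{equation}
Put $\bh(\bt)=(\pr{\bt}{e_i})_i$, $\bh_i=\bh(e_i)$ and $P_i(\bt,\bn)=\pr{\bt}{e_i}-(\bn,e_i)$. The index $(d,\infty)$ stands for $(d,l)$ with $l$ sufficiently large.

Let $\bL=e_{i_1}+\cdots+e_{i_L}$. A {\em configuration} is an $\bm\in\Lambda_+$ whose vacancy numbers $p_i=P_i(\bL,\bm)$ are all nonnegative. The indices with $m_i>0$ are its {\em blocks}. Its level set is
\[
\cP(\bm)=\{p\in B\mid p\text{ has dominant weight and }E_i(p)=\pr{e_i}{\bm}\text{ for all }i\}.
\]
The level set of \cite{KT} is the evolvable part of $\cP(\bm)$.

\subsection{Angle variables}
We recall the construction of \cite{KTT,KT}. An {\em extended rigging} $J$ assigns to each block $i$ a nondecreasing integer sequence $(J_{i,\alpha})_{\alpha\in\Z}$ with $J_{i,\alpha+m_i}=J_{i,\alpha}+p_i$. It is a {\em rigging} if $0\le J_{i,1}$ and $J_{i,m_i}\le p_i$ for all blocks. For $\bk\in\Lambda$ supported on the blocks, the {\em slide} by $\bk$ is
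\[
J_{i,\alpha}\longmapsto J_{i,\alpha+k_i}+(\bk,e_i).
\]
We write $J\equiv J'$ if $J'$ is a slide of $J$, and denote the set of classes by $\cJ=\cJ(\bm)$. A slide adds $\bar A\bk$ to the vector of means $\bar J_i=(J_{i,1}+\cdots+J_{i,m_i})/m_i$, where
\[
\bar A_{ij}=\delta_{ij}\,p_i/m_i+(e_i,e_j).
\]
Since $\bar A$ is positive definite, slides act freely and $\cJ$ is finite. A vector indexed by the blocks is added to $J$ by adding its $i$th component to every $J_{i,\alpha}$. Adding $\bh(\bL)$ is the slide by $\bm$.

Now let $Z=\{i\mid m_i=p_i=0\}$. We call $\bt\in\Lambda$ {\em admissible} if it vanishes on $Z$. The identity
\[
2p_{a,l}-p_{a,l-1}-p_{a,l+1}=L_{a,l}+m_{a-1,l}-2m_{a,l}+m_{a+1,l}\qquad(p_{a,0}=0)
\]
shows that $p_{a,l\pm1}=m_{a\pm1,l}=L_{a,l}=0$ for $(a,l)\in Z$. In particular $\bL$ is admissible. A {\em run} is a maximal interval $\gamma=\{a\}\times(l_-,l_+)$ in $Z$, where $0\le l_-<l_+\le\infty$. Its ends, unless they are $0$ or $\infty$, are blocks with vacancy number zero. On such a block $J_{i,\alpha}$ is a constant $J_i$, and we put $J_{a,0}=0$. By the identity, two runs of adjacent colours that share a length have the same ends. Hence $Z$ is a disjoint union of rectangles $[a_-,a_+]\times(l_-,l_+)$, and $m_i=0<p_i$ for $i\in\{a_--1,a_++1\}\times(l_-,l_+)$. Let $\Zf$ be the union of the bounded runs and $Z_\infty=Z\setminus\Zf$.

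For a bounded run $\gamma$ put
\[
w_\gamma=l_+-l_-,\qquad y_\gamma(J)=J_{a,l_+}-J_{a,l_-},\qquad \bk_\gamma=e_{a,l_+}-e_{a,l_-}.
\]
Let $\xi_\gamma$ be the vector whose component at the block $(b,l)$ is $C_{ab}[l\ge l_+]$. Here and below, $[\,\cdot\,]$ is $1$ or $0$ according to the truth of the statement. The slide by $\bk_\gamma$ adds $w_\gamma\xi_\gamma=\bar A\bk_\gamma$. If $\gamma'$ has colour $a'$, then $y_{\gamma'}(\xi_\gamma)$ is $C_{aa'}$ when the two runs lie in one rectangle, and $0$ otherwise. So the reflections
\begin{equation}\label{eq:refl}
\sigma_\gamma J=J-y_\gamma(J)\,\xi_\gamma
\end{equation}
generate a product $W$ of symmetric groups, one for each bounded rectangle. The slide by $\bk$ changes $y_\gamma$ by $(\bk,\bk_\gamma)=cw_\gamma$ with $c\in\Z$, and $\sigma_\gamma$ conjugates it into the slide by $\bk-c\bk_\gamma$. Hence $W$ acts on $\cJ$. We write $J\sim J'$ if the classes lie in one $W$-orbit. If $p_i\ge1$ for all blocks, then $\Zf$ is empty and $W$ is trivial.

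\begin{lemma}\label{lem:J}
{\rm(i)} Every $J$ satisfies $J\equiv J^0+\bh(\bs)$ for some rigging $J^0$ and some $\bs\in\Lambda_+$.

{\rm(ii)} The following are equivalent: the class of $J$ is fixed by $W$; $w_\gamma$ divides $y_\gamma(J)$ for all $\gamma$; the vector $\bs$ in {\rm(i)} can be chosen admissible.

{\rm(iii)} If $J\sim J'$ and $\bar J'-\bar J$ lies in the rational span of the $\xi_\gamma$, then $J'$ is obtained from $J$ by reflections and slides by the $\bk_\gamma$.
\end{lemma}

\begin{proof}
Choose $\hat s$, zero beyond the last block of each colour, so that $\sum_{j\le l}\hat s_{a,j}=J_{(a,l),1}$ on all blocks. Then $J-\bh(\bs)$ is a rigging. Each $\bh_i$ has finite order on $\cJ$, so the negative components of $\bs$ can be made positive. This proves (i).

If $w_\gamma\mid y_\gamma(J)$ for all $\gamma$, we can take $\hat s_{a,j}$ constant for $l_-<j\le l_+$ on every run, and then $\bs$ is admissible. Conversely, $y_\gamma$ vanishes on riggings, and $y_\gamma(\bh_i)\in w_\gamma\Z$ for $i\notin\gamma$. Comparing means, $\sigma_\gamma J$ is the slide of $J$ by $\bk$ exactly when $\bk=-(y_\gamma(J)/w_\gamma)\bk_\gamma$. This proves (ii).

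In (iii), $J'$ is the slide by some $\bk$ of an element of $WJ$, and $\bar A\bk$ lies in the span of the $\bar A\bk_\gamma$. So $\bk$ is a combination of the $\bk_\gamma$. The coefficients are values of $\hat k$, hence integers.
\end{proof}

\subsection{Profiles}
A {\em profile} $S$ assigns to each $i\in{\mathbb I}$ a {\em stack} $c_{i,1}\le c_{i,2}\le\cdots$ with entries in $\Z_{\ge0}\cup\{\infty\}$. A finite entry $c$ is a {\em string} with the colour and length of $i$ and with corigging $c$. It is {\em singular} if $c=0$. Only finitely many stacks may contain strings. The {\em shape} $\bn$ of a finite profile counts the strings in each stack. Such a profile is a {\em rigged configuration of type $\bt\in\Lambda_+$} if $c\le P_i(\bt,\bn)$ for all its strings, and the differences $P_i(\bt,\bn)-c$ are its riggings. Every finite profile is a rigged configuration of sufficiently large type.

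The operator $\delta_r$ acts as follows. Put $\ell_{r-1}=1$. For $a=r,r+1,\ldots$ choose a shortest singular string of colour $a$ and length $\ell_a\ge\ell_{a-1}$. Stop at the first $a=k+1\le n+1$ for which there is none, and output the letter $k+1$. Shorten each chosen string by one and keep it singular, discarding it if its length becomes zero. To the corigging of any other string of colour $a$ and length $l$, add
\begin{equation}\label{eq:corig}
[a=r-1]-[a=r]+\sum_{b=r}^kC_{ab}[l\ge\ell_b].
\end{equation}
This is the change of $P_{a,l}$ when $e_{r,1}$ is replaced by $e_{r-1,1}$ in the type.

To apply $D_{r,s}$, do the following for $j=s,s-1,\ldots,1$. Add $1$ to the coriggings of the strings of colour $r$ shorter than $j$, which replaces $e_{r,j}$ by $e_{r,j-1}+e_{r,1}$ in the type. Then apply $\delta_r,\ldots,\delta_1$. The letters fill a tableau $\beta_{r,s}(S)$ column by column from the left, each column from the bottom. We quote the following facts, in the conventions of \cite{Sa}. The case of rows goes back to \cite{KR}.
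\begin{enumerate}
\item[(K1)] \cite{KSS} A rigged configuration has $P_i\ge0$ for all $i$, and each step above sends it to a rigged configuration of the remaining type. Applying $D_{i_L},\ldots,D_{i_1}$ and recording the outputs $b_L,\ldots,b_1$ is a bijection from the rigged configurations of type $\bL$ onto the highest paths in $B$.
\item[(K2)] \cite[Lemma 8.5]{KSS} Reordering the factors of $B$ changes this path by the combinatorial $R$.
\item[(K3)] \cite[Proposition 4.1]{Sa} If a highest path $q$ corresponds to the shape $\bn$, then $E(u_j;q)=\pr{e_j}{\bn}$.
\end{enumerate}

Let $\partial_iS\in\Lambda$ be the decrease of the shape under $D_i$. Regard a finite $S$ as a rigged configuration of large type. By (K1), $(D_i,\beta_i)$ is a bijection from profiles to pairs of a profile and an element of $B^i$. We write its inverse as $(S,x)\mapsto I_xS$, and put $I_{x\ot y}=I_yI_x$. By (K2), $D_iD_j=D_jD_i$, the operator $I_x$ depends only on the $R$-class of $x$, and
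\begin{equation}\label{eq:R}
\beta_j(D_iS)\ot\beta_i(S)\simeq\beta_i(D_jS)\ot\beta_j(S).
\end{equation}
This is the mechanism of the linearization on the infinite lattice \cite{KOSTY}. An extra factor $B^j$ at the left end of a highest path is occupied by $u_j$. So (K3), applied with and without the last factor, gives
\begin{equation}\label{eq:H}
H(\beta_j(D_iS)\ot\beta_i(S))=\pr{e_j}{\partial_iS}.
\end{equation}
Directly from the algorithm,
\begin{equation}\label{eq:wt}
\#\{\text{letters}>d\text{ in }\beta_{r,s}(S)\}=s\max(r-d,0)+\pr{e_{d,\infty}}{\partial_{r,s}S}.
\end{equation}

The operators $D_i$ and $I_x$ select only boundedly many strings, all of bounded corigging. They are therefore continuous for entrywise convergence of profiles supported on a fixed finite set of stacks, and the statements above extend to infinite profiles. For $\bs\in\Lambda_+$ we define $D_\bs$ and $\partial_\bs$ by composition. We write $\beta_\bs(S)$ for the path of outputs, in some fixed order of the factors; for $\bs=\bL$ the order is that of $B$.

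\section{The explicit formula}\label{sec:formula}

We begin with a piecewise linear formula for the bijection. For a profile $S$ define
\[
\tau_S(\bt)=\max_{\nu\subset S}\{\pr{\bt}{\nu}-\tfrac12(\nu,\nu)-c(\nu)\}.
\]
Here $\nu$ runs over the finite sets of strings of $S$, each identified with its shape inside the forms, and $c(\nu)$ is the sum of the coriggings. By positive definiteness only bounded shapes matter, so $\tau_S(\bt)$ is continuous in $S$. Put $\Delta_if(\bt)=f(\bt+e_i)-f(\bt)$. For rows, the next statement is a form of the main theorem of \cite{KSY}, which was proved there through the Hirota equation.

\begin{proposition}\label{pr:tau}
We have $\tau_S(0)=\tau_S(e_i)=0$ and, for $\bs,\bt\in\Lambda_+$,
\begin{equation}\label{eq:tau}
\tau_S(\bs+\bt)=\tau_S(\bs)+\tau_{D_\bs S}(\bt)+\pr{\bt}{\partial_\bs S}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $S$ is finite. The first claim follows from (\ref{eq:binom}), because $\hat n_{a,j}\le\frac12\sum_b|\hat n_{b,j}-\hat n_{b-1,j}|$. The shift of coriggings that precedes the removal of a column turns $\tau_S(\bt+e_{r,j})$ into the value of the new tau function at $\bt+e_{r,j-1}+e_{r,1}$. So it suffices to show, for $S'=\delta_rS$ and $\bt\in\Lambda_+$, that
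\begin{equation}\label{eq:step}
\tau_S(\bt+e_{r,1})=\tau_{S'}(\bt+e_{r-1,1})+\sum_{a=r}^k\hat t_{a,\ell_a}.
\end{equation}
Indeed, iteration then gives (\ref{eq:tau}) up to a term independent of $\bt$, which is determined by $\bt=0$.

Let $Y_r,\ldots,Y_k$ be the chosen strings and $Y'_a$ their shortenings, allowing length zero. A subset of $S$ or of $S'$ is a pair $(\pi,X)$, where $\pi$ is a set of strings that were not chosen and $X\subset\{r,\ldots,k\}$. Write the two sides of (\ref{eq:step}) as $-\min K(\pi,X)$ and $-\min K'(\pi,X)$. From (\ref{eq:corig}) and $\ell_r\le\cdots\le\ell_k$ one computes
\begin{align*}
K'-K&=\sum_{r\le a\le k,\;a\notin X}g_a,\\
g_a&=2\hat\pi_{a,\ell_a}-\hat\pi_{a-1,\ell_a}-\hat\pi_{a+1,\ell_a}-[a+1\in X]-\hat t_{a,\ell_a}.
\end{align*}
We use below that $\hat t_{a,j}$ and $\hat\pi_{a,j}$ are nonnegative and nonincreasing in $j$.

Take a minimizer $\nu=(\pi,X)$ of $K$ with $|X|$ maximal, and suppose $g_a>0$ for some $a\notin X$. Then $\pi$ contains a string of colour $a$ and length at least $\ell_a$. Replace a shortest one, of length $l$ and corigging $c$, by $Y_a$. This changes $K$ by
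\[
-c+\sum_{\ell_a<j\le l}(1-2\hat\nu_{a,j}+\hat\nu_{a-1,j}+\hat\nu_{a+1,j}+\hat t_{a,j}).
\]
For these $j$ we have $\hat\nu_{a,j}=\hat\pi_{a,\ell_a}$, $\hat\nu_{a-1,j}\le\hat\pi_{a-1,\ell_a}$ and $\hat\nu_{a+1,j}\le\hat\pi_{a+1,\ell_a}+[a+1\in X]$. Each summand is thus at most $1-g_a\le0$, contradicting the maximality of $|X|$. Hence $K'\le K$ at this pair.

Now take a minimizer $\nu=(\pi,X)$ of $K'$ with $|X|$ maximal, and suppose $g_a<0$ for some $a\notin X$. Let $l$ and $c$ be the length and corigging of a longest string of colour $a$ in $\pi$ shorter than $\ell_a$, with $l=c=0$ if there is none. Replacing it by $Y'_a$ changes $K'$ by
\[
-c+\sum_{l<j<\ell_a}(1+2\hat\nu_{a,j}-\hat\nu_{a-1,j}-\hat\nu_{a+1,j}-\hat t_{a,j}).
\]
For these $j$ the same equality holds and the two inequalities are reversed. Each summand is at most $1+g_a\le0$, again a contradiction. Hence $K\le K'$ at this pair, and (\ref{eq:step}) follows.
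\end{proof}

It follows that
\begin{equation}\label{eq:second}
\Delta_i\Delta_j\tau_S(\bs)=\pr{e_j}{\partial_iD_\bs S}\qquad(\bs\in\Lambda_+).
\end{equation}
By (\ref{eq:H}) and (\ref{eq:wt}), all local energies and weights are second differences of $\tau_S$. Moreover $\Delta_j\tau_S(\bs)=E(\beta_j(D_\bs S);\beta_\bs(S))$, so by induction $\tau_S(\bs)$ depends only on the path $\beta_\bs(S)$.

The next lemma extends \cite[Lemma C.1]{KTT}. Adding a vector to a profile means adding its $i$th component to the stack $i$.

\begin{lemma}\label{lem:concat}
Let $Y$ be a rigged configuration of type $\bt$, with shape $\bn$ and highest path $q$. Then $I_qS=Y\cup(S+P(\bt,\bn))$ for every profile $S$.
\end{lemma}

\begin{proof}
Apply $D_\bt$ to the right hand side. As long as the choices are those made for $Y$ alone, a string of $S$ carries its original corigging plus the current $P_i$. It could alter a choice in $\delta_r$ only by being singular with colour $a$ and length $\ell_{a-1}\le l<\ell_a$, where $\ell_{k+1}=\infty$. For such $(a,l)$, (\ref{eq:corig}) equals $-1$. The new $P_{a,l}$ is nonnegative by (K1), so the old one was positive and the string is not singular.
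\end{proof}

Fix a configuration $\bm$. Call $S$ an {\em $\bm$-profile} if $c_{i,\alpha+m_i}=c_{i,\alpha}+p_i<\infty$ for every block $i$ and all large $\alpha$, while the other stacks are finite. The operators $D_j$ and $I_x$ preserve this property. Let $\bn^0$ be the shape of the part of $S$ in the stacks with $m_i=0<p_i$. The {\em angle} of $S$ is the extended rigging with
\[
J_{i,1-\alpha}=-c_{i,\alpha}-(\bn^0,e_i)\qquad(\alpha\gg0).
\]
An $\bm$-profile is {\em periodic} if $D_\bL S=S$, and $\beta_\bL(S)$ is then called its path. If $J_{i,0}\le0$ for all blocks, let $S^0(J)$ be the profile with $c_{i,\alpha}=-J_{i,1-\alpha}$ on the blocks and no other strings. For a rigging $J^0$, lemma \ref{lem:concat} shows that $S^0(J^0)$ is periodic. Its path is the highest path of $(\bm,J^0)$.

\begin{lemma}\label{lem:attract}
Let $S$ be an $\bm$-profile without strings in $Z$. If its angle is $\equiv J^0+\bh(\bs)$ as in lemma \ref{lem:J}\,{\rm(i)}, then $D_\bL^NS=D_\bs S^0(J^0)$ for all large $N$.
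\end{lemma}

\begin{proof}
Put $S'=S+\bh(\bs)$. Lemma \ref{lem:concat} with $Y$ empty gives $S=D_\bs S'$. The angle of $S'$ is the slide of $J^0$ by some $\bk$. Let $Y$ consist of the first $Nm_i+k_i$ strings of $S'$ in each block $i$, together with all its strings outside the blocks. For the type $N\bL$, it has $P_i=Np_i-(\bn^0+\bk,e_i)$. When $N$ is large and $\alpha\ge0$, the entry number $Nm_i+k_i+\alpha$ of the block $i$ equals $P_i-J^0_{i,1-\alpha}$. We have $J^0_{i,1}\ge0$, and $P_i\to\infty$ on the other occupied stacks. So $Y$ is a rigged configuration of type $N\bL$, and $S'=Y\cup(S^0(J^0)+P)$. Lemma \ref{lem:concat} gives $D_\bL^NS'=S^0(J^0)$. Now apply $D_\bs$.
\end{proof}

Every class in $\cJ$ has a representative with $J_{i,0}\le0$, and the lemma applies to its profile $S^0(J)$. Therefore
\[
S(J)=D_\bs S^0(J^0),\qquad\Psi(J)=\beta_\bL(S(J))
\]
depend only on the class of $J$. The profile $S(J)$ is periodic, and $D_iS(J)=S(J+\bh_i)$. By (\ref{eq:R}), $v=\beta_i(S(J))$ is a periodic carrier:
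\begin{equation}\label{eq:carrier}
v\ot\Psi(J)\simeq\Psi(J+\bh_i)\ot v.
\end{equation}
In particular $\Psi(J)$ has the weight of the highest path $\Psi(J^0)$, which is dominant.

Next we pass from tau to theta. For a block $i$ define the convex function $F_i$ on $\Z$ by $F_i(0)=0$ and $F_i(x)-F_i(x-1)=-J_{i,1-x}$. A {\em decoration} $F$ of $J$ adds, for each $i\in Z$, an integer valued convex function $F_i$ on an interval $\{0,\ldots,x_i\}$, with $F_i(0)=0$ and with $x_i=0$ for almost all $i$. Put
\begin{equation}\label{eq:ThetaF}
\Theta_F(\bt)=-\min_\bn\Bigl\{\tfrac12(\bn,\bn)+\sum_iF_i(n_i)-\pr{\bt}{\bn}\Bigr\},
\end{equation}
where $n_i\in\Z$ on the blocks, $0\le n_i\le x_i$ on $Z$, and $n_i=0$ elsewhere. When all $x_i=0$ we write $\Theta_J$. Clearly $\Theta_{J+\bh(\bs)}(\bt)=\Theta_J(\bs+\bt)$. The slide by $\bk$ adds $\pr{\bt}{\bk}$ and a constant to $\Theta_J(\bt)$.

We shall twice use the function
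\begin{equation}\label{eq:merge}
\Phi_\theta(x)=\min_{\psi_1+\cdots+\psi_\kappa=x}\;\sum_{b=1}^\kappa\Bigl(w\binom{\psi_b}{2}-\theta_b\psi_b\Bigr)\qquad(\psi_b\in\Z).
\end{equation}
Its increments list the multiset $\bigcup_b(w\Z-\theta_b)$ in increasing order. If the $\theta_b$ lie in an interval of length $w$, then $\Phi_\theta(0)=0$ and the increments at $x=1,\ldots,\kappa$ are the numbers $-\theta_b$. Taking $\kappa=m_i$, $w=p_i$ and $\theta_\alpha=J_{i,\alpha}-p_i$ gives $\Phi_\theta=F_i$. Hence
\begin{equation}\label{eq:riemann}
\Theta_J(\bt)=\Theta\Bigl({\bf J}-\frac{\bp}{2}+\bh(\bt)\Bigr),\qquad
A_{i\alpha,j\beta}=\delta_{ij}\delta_{\alpha\beta}\,p_i+(e_i,e_j),
\end{equation}
with $\Theta$ as in (\ref{eq:theta}) and $G=\sum_im_i$. The vectors are indexed by the pairs $(i,\alpha)$ with $1\le\alpha\le m_i$, and ${\bf J}=(J_{i,\alpha})$, $\bp=(p_i)$. The matrix $A$ may be only semidefinite, but the minimum is attained.

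\begin{lemma}\label{lem:limit}
Let $S$ be periodic with angle $J$. For $i\in Z$ let $F_i(x)$ be $(\bn^0,e_i)x$ plus the sum of the first $x$ entries of the stack $i$. Then $\partial_\bL S=\bm$, and $\tau_S(\bt)=\Theta_F(\bt)+\pr{\bt}{\bn^0}+{\rm const}$ on $\Lambda_+$.
\end{lemma}

\begin{proof}
Let $f_i(x)$ be the sum of the first $x$ entries of the stack $i$. In $\tau_S(\bt+N\bL)$ write the shape of $\nu$ as $N\bm+\bn^0+\bn$. Apart from $\pr{\bt}{N\bm+\bn^0}$ and a term depending only on $N$, we must maximize
\[
\pr{\bt}{\bn}-\tfrac12(\bn,\bn)-\sum_i\bigl\{f_i(Nm_i+n^0_i+n_i)-f_i(Nm_i+n^0_i)-Np_in_i+(\bn^0,e_i)n_i\bigr\}.
\]
For a block, the expression in braces is convex and equals $F_i(n_i)$ on a neighbourhood of $0$ that grows with $N$. On $Z$ it equals $F_i(n_i)$. For $m_i=0<p_i$ it tends to $+\infty$ unless $n_i=0$. So the maximizer stays bounded, and the maximum is $\Theta_F(\bt)$ for large $N$. On the other hand, (\ref{eq:tau}) gives
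\[
\tau_S(\bt+N\bL)=\tau_S(N\bL)+\tau_S(\bt)+N\pr{\bt}{\partial_\bL S}.
\]
Comparing the two expressions proves both claims.
\end{proof}

By (\ref{eq:H}), the carrier in (\ref{eq:carrier}) has energy $\pr{e_i}{\bm}$. Hence $\Psi(J)\in\cP(\bm)$. Applying the lemma to $S^0(J^0)$ and using (\ref{eq:tau}), we see that $\tau_{S(J)}-\Theta_J$ is affine on $\Lambda_+$. Put
\[
\bz_k={\bf J}-\frac{\bp}{2}-\bh_{i_1}-\cdots-\bh_{i_k}.
\]
Since adding $\bh(\bL)$ is a slide, (\ref{eq:wt}) and (\ref{eq:second}) show that $\Psi(J)=b_1\ot\cdots\ot b_L$ satisfies
\begin{equation}\label{eq:main}
\begin{split}
\#\{\text{letters}>d\text{ in }b_k\}={}&s_k\max(r_k-d,0)+\Theta(\bz_k)-\Theta(\bz_{k-1})\\
&-\Theta(\bz_k+\bh_{d,\infty})+\Theta(\bz_{k-1}+\bh_{d,\infty}).
\end{split}
\end{equation}
For $n=1$ and $r_k=s_k=1$ this is the formula of \cite{KS1,KS2}. It determines $b_k$ whenever $r_k\in\{1,n\}$ or $s_k=1$.

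\section{Level sets and the initial value problem}\label{sec:level}

We first study how $\Theta_F$ depends on the decoration. For functions on $\Lambda_+$, write $f\approx g$ if $\Delta_i\Delta_j(f-g)(\bt)=0$ whenever $i\notin Z$, $j\notin\Zf$ and $\bt$ vanishes on $\Zf$. This implies that $f-g$ is affine on the admissible vectors.

\begin{lemma}\label{lem:reduce}
Let $F$ be a decoration of $J$.

{\rm(i)} $\Theta_F-\Theta_J$ is bounded on the admissible vectors, and $\Theta_F\approx\Theta_{J'}$ for some $J'\in J+\sum_\gamma\Z\xi_\gamma$.

{\rm(ii)} If $J\sim J'$, then $\Theta_J\approx\Theta_{J'}$. If $\Theta_J-\Theta_{J'}$ is affine on the admissible vectors of $\Lambda_+$, then $J\sim J'$.

{\rm(iii)} Suppose that $J$ is a rigging and that $F_i\ge0$ for all $i\in Z$. If the restriction of $\bt$ to $\Zf$ is $0$ or a single $e_i$, then $\Theta_F(\bt)-\Theta_J(\bt)$ depends only on the restriction of $\bt$ to $Z_\infty$.
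\end{lemma}

\begin{proof}
Use the $\hat n_{a,j}$ as variables in (\ref{eq:ThetaF}). Those with $a_-\le a\le a_+$ and $l_-<j\le l_+$ are the {\em inner} variables of the rectangle $[a_-,a_+]\times(l_-,l_+)$. The remaining ones are {\em outer}. The functions $F_i$ of the blocks at the ends of a run are linear. Also $U=\hat n_{a_--1,j}$ and $V=\hat n_{a_++1,j}$ are outer and do not depend on $j\in(l_-,l_+]$. By (\ref{eq:binom}), we may therefore minimize over the inner variables of each rectangle separately. For an unbounded rectangle $U=V=0$, so its contribution depends only on the restriction of $\bt$ to $Z_\infty$.

Consider a bounded rectangle of width $w$, and let $\bt$ vanish on $\Zf$. The index $b$ will run over the $\kappa=a_+-a_-+2$ values $a_-,\ldots,a_++1$. Choose integers $\theta_b$ and $\rho_b$ with
\[
\theta_a-\theta_{a+1}=J_{a,l_+}-J_{a,l_-},\qquad\rho_a-\rho_{a+1}=\hat t_{a,l_+},\qquad\rho_{a_++1}=0,
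\]
and put $\psi_{b,j}=\hat n_{b,j}-\hat n_{b-1,j}-\rho_b$. The terms involving inner variables add up to
\begin{equation}\label{eq:inner}
\sum_{b,j}\binom{\psi_{b,j}}{2}+\sum_{a,l}\bigl(F_{a,l}(n_{a,l})+J_{a,l_-}n_{a,l}\bigr)-\sum_b\theta_b\psi_{b,l_+},
\end{equation}
plus $-\sum_b\theta_b\rho_b+\theta_{a_++1}V-\theta_{a_-}U$, plus a function of $\bt$ and $U$ that does not involve $F$ or $J$. Here $(a,l)$ runs over the rectangle and $n_{a,l}=\sum_{b\le a}(\psi_{b,l}-\psi_{b,l+1})$. Apart from the ranges of the $n_{a,l}$, the only constraint is
\[
\sum_b\psi_{b,j}=x:=V-U-\sum_b\rho_b\qquad\text{for every }j.
\]
Let $\Phi(x)$ be the minimum of (\ref{eq:inner}). For the trivial decoration it is the function $\Phi_\theta$ of (\ref{eq:merge}). Adding $1$ to all $\psi_{b,j}$ gives
\begin{equation}\label{eq:quasi}
\Phi(x+\kappa)=\Phi(x)+wx-\sum_b\theta_b.
\end{equation}

The function $\Phi$ is convex, by the standard argument of discrete midpoint convexity \cite{Mu}. Take $U=0$ and $\rho=0$, so that $x=V$. Each term of (\ref{eq:inner}) is then a convex function of one variable, or of a difference of two variables, among the $\hat n_{a,j}$ and $V$. Average two minimizers for $x-1$ and $x+1$, and round all coordinates once up and once down. This gives two competitors for $x$ and does not increase the sum of the two values of any term.

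(i) By (\ref{eq:quasi}), $\Phi-\Phi_\theta$ is periodic, which gives the boundedness. Let $-\theta'_b$ be the increments of $\Phi$ at $x=1,\ldots,\kappa$. By convexity and (\ref{eq:quasi}), $\Phi-\Phi_{\theta'}$ is constant and $\sum\theta'_b=\sum\theta_b$. Now let $\gamma$ be the run of colour $a$ in the rectangle. Adding $\xi_\gamma$ to $J$ has exactly the effect of adding $1$ to $\theta_a$ and $-1$ to $\theta_{a+1}$ in the terms $-\sum_b\theta_b(\psi_{b,l_+}+\rho_b)$. So some $J'\in J+\sum\Z\xi_\gamma$ realizes $\theta'$ in every bounded rectangle. Their contributions to $\Theta_F$ and $\Theta_{J'}$ then differ by an affine function of $\bt$.

(ii) In this description $\sigma_\gamma$ exchanges $\theta_a$ and $\theta_{a+1}$, and the slide by $\bk_\gamma$ adds $w$ to $\theta_a$ and $-w$ to $\theta_{a+1}$. Both change $\Phi_\theta$ at most by a constant. As all slides change $\Theta_J$ by affine functions, the first claim follows.

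For the converse, note that the second differences of $\Theta_J$ are periodic in every direction. So $\Theta_J-\Theta_{J'}$ is affine on all admissible $\bt\in\Lambda$. Such a $\bt$ is specified freely by the outer $\hat t_{a,j}$ and by the $\rho_b$, $b\le a_+$, of the bounded rectangles. After minimizing over the inner variables we have
\[
-\Theta_J(\bt)=\min_{{\bf x}\in{\mathcal N}}\{G_J({\bf x},\rho)-\hat t\cdot{\bf x}\},
\]
where ${\mathcal N}$ is the lattice of the allowed outer variables. Both theta functions depend on the outer $\hat t$ only through its pairing with ${\mathcal N}$. Hence the coefficients of the outer $\hat t$ in $\Theta_J-\Theta_{J'}$ form an element of ${\mathcal N}$, and a slide of $J'$ makes them vanish.

For fixed $\rho$, $G_J$ is a sum of integer valued convex functions of integral linear forms in ${\bf x}$. Adding up integer subgradients shows that every ${\bf x}$ is a minimizer for some $\hat t$. So $G_J$ is the Legendre transform of $\Theta_J$, and $G_J-G_{J'}$ is an affine function of $\rho$ alone.

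Let $\theta'$ now denote the parameters of $J'$. In each rectangle $\sum_b\rho_b$ takes all integer values, so $\Phi_\theta-\Phi_{\theta'}$ is affine. We are free to add a common integer to the $\theta'_b$, and so may assume that this difference is constant. Then $\theta$ and $\theta'$ have the same sum and the same multiset of residues modulo $w$. By reflections and slides by the $\bk_\gamma$, which change $G_{J'}$ only by a function of $\rho$, we arrange that $\theta'=\theta$. Now $\sum_i(F_i-F'_i)(n_i)$, summed over the blocks, involves no inner variables and equals $G_J-G_{J'}$. It is therefore constant, and $J=J'$.

(iii) Here $J_{a,l_\pm}=0$, and we take $\theta=0$. If $\bt$ contains $e_{a,l}$ with $(a,l)$ in the rectangle, then $\psi_{b,j}$ in the binomials of (\ref{eq:inner}) is replaced by $\psi_{b,j}-[b\le a]$ for $j\le l$. Let $(\psi_b)$ be the nonincreasing sequence with sum $x$ whose entries differ by at most one. The entries of $(\psi_b-[b\le a])$ also differ by at most one. So $\psi_{b,j}=\psi_b$ minimizes the sum of the binomials for every $j$ at once, with or without the replacement. It makes all $n_i$ in the rectangle zero, which also minimizes the $F_i$. Thus the decoration does not change the minimum.
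\end{proof}

From now on we use the hypothesis
\begin{equation}\label{eq:hyp}
\text{either every factor of $B$ has $r_k\in\{1,n\}$ or $s_k=1$, or $\Zf=\emptyset$.}
\end{equation}

\begin{proposition}\label{pr:inv}
For a periodic profile $S$ there is a $J$, unique up to $\sim$, with $\tau_S\approx\Theta_J$. Under {\rm(\ref{eq:hyp})}, the path of $S$ is $\Psi(J)$. In particular $\Psi$ is then constant on $W$-orbits.
\end{proposition}

\begin{proof}
The first claim follows from lemmas \ref{lem:limit} and \ref{lem:reduce}. Since $\tau_S\approx\tau_{S(J)}$, (\ref{eq:wt}) and (\ref{eq:second}) show that the two paths have the same weight at each site. This settles the first alternative of (\ref{eq:hyp}).

Suppose that $\Zf=\emptyset$. If $D_\bL$ chose a string in a stack $(a,l)\in Z_\infty$, then $\partial_\bL S=\bm$ would give $\hat m_{a,l}>0$, which is false. So these strings are never chosen, and deleting them leaves a periodic profile with the same path and the same angle $J'$. By lemma \ref{lem:attract} this profile is $S(J')$. Lemma \ref{lem:reduce} gives $J'\equiv J$.

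For the last claim take $S=S(\sigma_\gamma J)$.
\end{proof}

The next lemma compares an arbitrary profile with $S(J)$ by moving forward to a highest path.

\begin{lemma}\label{lem:future}
Let $J\equiv J^0+\bh(\bs)$, $p=\Psi(J)$ and $z=\beta_\bs(S(J^0))$. Let $S_0$ be a finite profile, or a periodic profile with path $p$. Then $I_p^NS_0$ converges to a periodic profile $S$ with path $p$. The profile $S^\ast=I_zS$ is periodic and consists of $S(J^0)$ and finitely many strings in $Z$.
\end{lemma}

\begin{proof}
Let $q=\Psi(J^0)$. Removing $\bL$ and $\bs$ from $S(J^0)$ in the two orders gives $p\ot z\simeq z\ot q$. Hence $I_zI_p^NS_0=I_q^NI_zS_0$. By lemma \ref{lem:concat}, the right hand side converges to $S(J^0)$ together with the strings of $I_zS_0$ in $Z$. Apply $D_\bs$.
\end{proof}

\begin{proposition}\label{pr:inj}
If $\Psi(J)=\Psi(J')$, then $J\sim J'$.
\end{proposition}

\begin{proof}
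Apply lemma \ref{lem:future} to $S_0=S(J')$, and for admissible $\bt\in\Lambda_+$ put
\[
g(\bt)=\tau_{S^\ast}(\bs+\bt)-\tau_{S(J^0)}(\bs+\bt).
\]
We have $g\ge0$, since $S^\ast$ contains $S(J^0)$. We have $g(0)=0$, since $\beta_\bs$ equals $z$ on both profiles. By lemma \ref{lem:limit}, $g$ is up to a constant of the form $\Theta_F-\Theta_{J^0+\bh(\bs)}$ for a decoration $F$ of $J^0+\bh(\bs)$. So $g$ is bounded, by lemma \ref{lem:reduce}\,(i). Finally, (\ref{eq:tau}) shows that $g$ is $\tau_{S(J')}-\tau_{S(J)}$ plus a linear function.

Exchanging $J$ and $J'$ gives a second function $g'$ with the same properties. The sum $g+g'$ is linear and bounded, hence zero, and so $g=0$. Therefore $\Theta_J-\Theta_{J'}$ is affine on the admissible vectors of $\Lambda_+$, and lemma \ref{lem:reduce}\,(ii) applies.
\end{proof}

We turn to surjectivity. Let $p\in B$ be any path of dominant weight, and put $S_N=I_p^N\emptyset$.

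\begin{lemma}\label{lem:bounded}
The lengths of the strings in $S_N$ are bounded independently of $N$.
\end{lemma}

\begin{proof}
Fix a colour $a$, let $M$ exceed all lengths in $S_N$, and put $u=u_{a,M}$ and $v=\beta_{a,M}(S_N)$. Then
\begin{equation}\label{eq:load}
u\ot p^{\ot N}\simeq p'\ot v.
\end{equation}
By (\ref{eq:wt}) and (\ref{eq:second}), the number $\eta$ of letters $>a$ in $v$ is $\tau_{S_N}(2e_{a,M})$. So $l-c\le\eta$ for every string of $S_N$ with colour $a$, length $l$ and corigging $c$. A string that grew during the last application of $I_p$ has $c$ bounded in terms of $B$. It therefore suffices to bound $\eta$ independently of $N$ and $M$.

By the promotion symmetry \cite{Sh}, $B^{a,M}$ is an irreducible crystal for the operators $\tilde f_d$ with $d\in\{0,\ldots,n\}\setminus\{a\}$, and $u$ is its lowest element. Apply the maximal powers $\tilde f_d^{\max}$ to (\ref{eq:load}) along a reduced word of the longest element for these nodes. On the left they act on $p^{\ot N}$ alone. On the right the last factor receives $\tilde f_d^{\max}$ each time, so it ends as $u$ \cite{Li}. Only $\tilde f_0$ changes the number of letters $>a$, and it lowers that number by one. Hence $\eta$ is at most the sum of the values of $\varphi_0$ on those transforms of $p^{\ot N}$ to which $\tilde f_0^{\max}$ is applied.

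Say that an element of $B^{\ot N}$ has slope $\lambda$ if its last $k$ factors have weight $k\lambda+O(1)$, uniformly in $k$ and $N$. Let $\lambda_d$ be the value of $\lambda$ on the $d$th simple coroot. By (\ref{eq:rule}), $\varphi_d$ of the last $k$ factors is $k\max(\lambda_d,0)+O(1)$. So $\tilde f_d^{\max}$ keeps the slope if $\lambda_d\le0$ and reflects it otherwise. The initial slope is the weight of $p$, which is dominant, and $\lambda_0\le0$ on its whole orbit under ${\mathfrak S}_a\times{\mathfrak S}_{n+1-a}$. Thus the slope never leaves this orbit, and $\varphi_0=O(1)$ at every stage.
\end{proof}

\begin{proposition}\label{pr:surj}
For some $N_0\ge1$, $p^{\ot N_0}$ is the path of a periodic profile for a configuration of $B^{\ot N_0}$. If $p\in\cP(\bm)$ and {\rm(\ref{eq:hyp})} holds, then $p=\Psi(J)$ for some $J\in\cJ(\bm)$.
\end{proposition}

\begin{proof}
Let $M$ bound the lengths, and consider the tuple of carriers $\beta_j(S_N)$ for all $j$ of length at most $M$. By (\ref{eq:R}) it evolves under a fixed map of a finite set. So it is eventually periodic in $N$, say with period $N_0$.

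This tuple determines the lengths chosen in every inverse step $\delta_r^{-1}$ of the next application of $I_p$; compare \cite{Sa}. Indeed, after such a step the profile is $I_xS_N$, where $x$ consists of $b_1,\ldots,b_{k-1}$, some right hand columns of $b_k$, and the top part of the next column. By (\ref{eq:H}), its shape exceeds that of $S_N$ by the vector whose pairing with $e_j$ is $E(\beta_j(S_N);x)$.

Each step acts on a stack by deleting a leading zero, adding a constant, or inserting a leading zero, in a way fixed by the chosen lengths. Hence, for $N$ a large multiple of $N_0$, the passage from $S_N$ to $S_{N+N_0}$ acts on the stack $i$ by a fixed rule. It deletes the first $k$ entries, adds $p'_i$ to the others, and prepends a fixed list $x_1,\ldots,x_{k+m'_i}$. Here $\bm'$ is the increase of the shape and $p'_i=P_i(N_0\bL,\bm')$. Clearly $m'_i\ge0$. Since $p$ has dominant weight, one fixed product of elements $u_j$ placed on the left makes all $p^{\ot N}$ highest. So (K1) gives $p'_i\ge0$.

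Along the multiples of $N_0$, the stack therefore converges. If $m'_i>0$, the limit is $x_1,\ldots,x_{k+m'_i}$, continued by $c_{\alpha+m'_i}=c_\alpha+p'_i$ for $\alpha>k$. Otherwise the limit is finite. The limiting profile is a periodic $\bm'$-profile with path $p^{\ot N_0}$, and $N_0E_i(p)=\pr{e_i}{\bm'}$.

Now let $p\in\cP(\bm)$, so that $\bm'=N_0\bm$. The set $Z$ is the same for $\bm$ and $\bm'$. By proposition \ref{pr:inv}, $p^{\ot N_0}=\Psi(J)$ with $J\in\cJ(N_0\bm)$. The profile $D_\bL S(J)=S(J+\bh(\bL))$ has the same path, so $J+\bh(\bL)\sim J$ by proposition \ref{pr:inj}. Its slide by $-\bm$ is
\[
J'_{i,\alpha}=J_{i,\alpha-m_i}+p_i,
\]
which has the same means as $J$. By lemma \ref{lem:J}\,(iii), $J'-J$ is constant on each block, and hence zero. So $J$ is an extended rigging for $\bm$. Lemma \ref{lem:attract} shows that $S(J)$ is the same profile for both systems, and thus $p=\Psi(J)$.
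\end{proof}

It remains to control all periodic carriers, and not only those in (\ref{eq:carrier}).

\begin{proposition}\label{pr:evolve}
Assume {\rm(\ref{eq:hyp})}. If $i\notin\Zf$, or if the class of $J$ is fixed by $W$, then $\Psi(J)$ is $T_i$-evolvable. If the class of $J$ is not fixed by $W$, then $\Psi(J)$ is not evolvable.
\end{proposition}

\begin{proof}
Let $v\in B^i$ be a periodic carrier for $p=\Psi(J)$. Lemma \ref{lem:future} with $S_0=I_v\emptyset$ gives a periodic profile $S$ with path $p$ and $\beta_i(S)=v$. The result of sending $v$ through $p$ is the path of $D_iS$. The local energies are $\Delta_{i_k}\Delta_i\tau_S(e_{i_{k+1}}+\cdots+e_{i_L})$.

Suppose that $i\notin\Zf$. Propositions \ref{pr:inv} and \ref{pr:inj} give $\tau_S\approx\Theta_J$. This fixes the local energies, and by (\ref{eq:tau}) it implies $\tau_{D_iS}\approx\Theta_{J+\bh_i}$. By proposition \ref{pr:inv}, the result is $\Psi(J+\bh_i)$, whatever $v$ is.

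Suppose that $i\in\Zf$ and that the class of $J$ is fixed. Choose $\bs$ admissible in lemma \ref{lem:future}. By lemma \ref{lem:limit}, $\tau_{S^\ast}$ is a constant plus $\Theta_F$ for a nonnegative decoration $F$ of $J^0$. Consider the $\bt\in\Lambda_+$ whose restriction to $\Zf$ is $0$ or $e_i$. On these, lemma \ref{lem:reduce}\,(iii) shows that $\tau_S-\Theta_J$ is an affine function plus a function of the restriction to $Z_\infty$. We conclude as before.

Finally, suppose that $w=w_\gamma$ does not divide $y_\gamma(J)$, and take $i=(a,l)\in\gamma$. Since $\Psi(\sigma_\gamma J)=p$, (\ref{eq:carrier}) provides two periodic carriers for $p$, with results $\Psi(J+\bh_i)$ and $\Psi(\sigma_\gamma J+\bh_i)$. Assume that these are equal. By proposition \ref{pr:inj} and lemma \ref{lem:J}\,(iii), the two extended riggings are related by reflections and slides by the $\bk_{\gamma'}$. Normalize the parameters $\theta$ of the rectangle containing $\gamma$ to have a fixed sum. These operations then preserve the multiset of the $\theta_b$ modulo $w$. Adding $\bh_i$ adds $d=l-l_-$ to the $\theta_b$ with $b\le a$, up to a common shift. We obtain
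\[
\{\theta_a+d,\;\theta_{a+1}\}=\{\theta_{a+1}+d,\;\theta_a\}\pmod w.
\]
This is impossible, since $w$ divides neither $d$ nor $\theta_a-\theta_{a+1}=y_\gamma(J)$.
\end{proof}

Collecting (\ref{eq:carrier}), (\ref{eq:main}), lemma \ref{lem:J} and the four propositions of this section, we arrive at the main result.

\begin{theorem}\label{th:main}
Let $B=B^{r_1,s_1}\ot\cdots\ot B^{r_L,s_L}$ be a product of Kirillov--Reshetikhin crystals of type $A^{(1)}_n$. Every path of dominant weight has a tensor power that lies in a level set. Let $\bm$ be any configuration if each factor has $r_k\in\{1,n\}$ or $s_k=1$, and any configuration without bounded runs otherwise. Then the following hold.
\begin{enumerate}
\item $\Psi$ induces a bijection $\cJ(\bm)/W\to\cP(\bm)$, which agrees with the KKR bijection on riggings. The letters of $\Psi(J)$ at each site are given by {\rm(\ref{eq:main})}.
\item For $i\notin\Zf$, every path in $\cP(\bm)$ is $T_i$-evolvable, and $T_i\Psi(J)=\Psi(J+\bh_i)$. Thus $T_{j_1}^{\,t_1}\cdots T_{j_m}^{\,t_m}$, with $j_1,\ldots,j_m\notin\Zf$ and $t_1,\ldots,t_m\in\Z$, acts by adding $t_1\bh_{j_1}+\cdots+t_m\bh_{j_m}$ to ${\bf J}$ in {\rm(\ref{eq:main})}.
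\item $\Psi(J)$ is evolvable if and only if the class of $J$ is fixed by $W$. This holds if and only if $\Psi(J)$ is obtained from a highest path by the evolutions $T_i$ with $i\notin\Zf$. In that case $T_i\Psi(J)=\Psi(J+\bh_i)$ for every $i$, and this path is evolvable exactly when $i\notin\Zf$.
\end{enumerate}
\end{theorem}

If $p_i\ge1$ on all blocks, then $\Zf=\emptyset$. The theorem then says that every path in $\cP(\bm)$ is evolvable, that every orbit contains a highest path, and that $\Psi^{-1}$ is a bijection onto $\cJ(\bm)$ which linearizes all the $T_i$. For $B=(B^{1,1})^{\ot L}$ these are the conjectures of \cite{KT}. When vacancy numbers vanish, part (3) identifies the evolutions that must be discarded.

\begin{example}
Take $n=2$, $B=(B^{1,1})^{\ot6}$ and $\bm=2e_{1,2}+e_{2,2}$. Both blocks have vacancy number zero, so $J$ is a pair $(J_1,J_2)$, and $\cJ$ is the quotient of $\Z^2$ by $(4,-2)$ and $(-2,4)$. It has $12$ elements. We have $\Zf=\{(2,1)\}$, $\sigma(J_1,J_2)=(J_1+J_2,-J_2)$ and
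\[
\Theta_J(0)=\max_{n_1,n_2\in\Z}\{J_1n_1+J_2n_2-2(n_1^2-n_1n_2+n_2^2)\}.
\]
Formula (\ref{eq:main}) gives $\Psi(0,0)=112233$ and $\Psi(0,1)=213213$. The six fixed classes give the cyclic shifts of the first path. The other six fold in pairs onto the three shifts of the second. The two preimages $(0,1)$ and $(1,-1)$ of $213213$ yield two carriers in $B^{2,1}$, with results $\Psi(0,2)=223311$ and $\Psi(1,0)=311223$. This is the ambiguity observed in \cite[Section 2.2]{KT}.
\end{example}

\section{Discussion}\label{sec:disc}

Theorem \ref{th:main} relates the automaton to the counting of Bethe roots at $q=0$. An extended rigging is determined by the numbers $J_{i,1}$ and by a composition of each $p_i$ into $m_i$ nonnegative parts. The slides with $m_i\mid k_i$ form a subgroup of index $\prod m_i$, and they act on the $J_{i,1}$ as a lattice of index $\det\bar A\prod m_i$. Since slides act freely,
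\[
|\cJ(\bm)|=\det\bar A\prod_{m_i>0}\binom{p_i+m_i-1}{m_i-1}.
\]
This is the number $\Omega(\bm)$ of off-diagonal solutions of the string centre equation \cite{KN,KTk}. The translations by $\bh(\bt)$ permute the residues $(y_\gamma\bmod w_\gamma)_\gamma$ transitively. So under (\ref{eq:hyp}),
\begin{equation}\label{eq:count}
\#\{p\in\cP(\bm)\mid p\text{ is evolvable}\}=\Omega(\bm)\Big/\prod_\gamma w_\gamma.
\end{equation}
Kuniba and Takenouchi \cite[Section 4]{KTk} conjectured that this number is $\Omega(\bm)$ when the evolvable paths are stable under all $T_i$, and expected it to divide $\Omega(\bm)$ otherwise. Under (\ref{eq:hyp}), formula (\ref{eq:count}) proves both statements and gives the quotient. Likewise, the decomposition into tori, the dynamical periods and the $q=0$ Bethe vectors that \cite{KT} derives from the linearization for positive vacancy numbers are now unconditional.

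One case remains open: a factor with $1<r_k<n$ and $s_k>1$, together with a configuration that has a bounded run. There $\Psi$ is still defined and satisfies (\ref{eq:carrier}), (\ref{eq:main}) and proposition \ref{pr:inj}. The weights along any periodic profile are also still given by a theta function. What we have not proved is that $\tau_S\approx\Theta_J$ determines the tableaux themselves, and this step in proposition \ref{pr:inv} is the only source of the hypothesis (\ref{eq:hyp}). We expect the theorem to hold without it. As a check, for $n=3$, $B=B^{2,1}\ot B^{2,1}\ot B^{2,2}$ and $\bm=e_{1,2}+2e_{2,2}+e_{3,2}$, there are two bounded runs of width $2$ and $\Omega(\bm)=32$. Formula (\ref{eq:count}) predicts $8$ evolvable paths, which is the number tabulated in \cite{KTk}.

\end{document}
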